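\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Th]{Definition}
\theoremstyle{remark}
\newtheorem{example}[Th]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Sph}{\mathbb{S}}
\renewcommand{\P}{\mathbf{P}}
\DeclareMathOperator{\E}{\mathbf{E}}
\DeclareMathOperator{\card}{card}
\newcommand{\e}{\mathbf{e}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\sas}{\mathrm{St}\alpha\mathrm{S}}
\newcommand{\deq}{\overset{\scriptscriptstyle\mathcal{D}}{=}}

\begin{document}

\begin{center}
{\bfseries\LARGE LePage series on convex cones\\[3mm]
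without commutativity}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}\small
The LePage series expresses a strictly $\alpha$-stable random element
through a Poisson process. On a convex cone with a sub-invariant norm,
Davydov, Molchanov and Zuyev established this representation for
$\alpha\in(0,1)$. They assumed commutative addition, a separating family
of characters, compactness of the unit sphere and the absence of a
Gaussian component.

We remove all four assumptions and find the exact range of $\alpha$. For
$\alpha<2$, every strictly stable element is the almost sure limit of a
time-ordered LePage series with deterministic centring, and no centring is
needed for $\alpha<1$. For $\alpha=2$, the Poisson process has to be
supplemented only by independent Brownian motions. For every $\alpha>2$
we construct a stable law for which no Poisson processes and Brownian
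motions suffice. On a commutative cone this obstruction disappears: for
every $\alpha$, a strictly stable element is the sum of a Gaussian series
and an independent centred LePage series.
\end{quotation}

\tableofcontents

\section{Introduction}

Strict stability can be formulated as soon as elements can be added and
rescaled. A random element $\xi$ of a convex cone $\KK$ is strictly
$\alpha$-stable ($\sas$) if its independent copies satisfy
\begin{equation}\label{eq:stable}
a^{1/\alpha}\xi_1+b^{1/\alpha}\xi_2\deq(a+b)^{1/\alpha}\xi,\qquad a,b>0.
\end{equation}
In a separable Banach space, the solutions with $\alpha\in(0,1)$ are the
LePage series
\begin{equation}\label{eq:lepage}
\xi\deq\sum_{k\ge1}c\,\Gamma_k^{-1/\alpha}\eps_k .
\end{equation}
Here $c\ge0$, the $\Gamma_k$ are the points of a unit rate Poisson process
on $(0,\infty)$, and the $\eps_k$ are i.i.d.\ marks on the unit sphere.
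For $\alpha\in[1,2)$ the series has to be centred, see \cite{LWZ,Ros}.

Davydov, Molchanov and Zuyev \cite{DMZ} developed the theory for general
commutative cones. Their main representation theorem
\cite[Th.~7.14]{DMZ} gives \eqref{eq:lepage} for $\alpha\in(0,1)$ on a
cone with a sub-invariant norm. It requires a separating family of
suitably continuous characters, a unit sphere that is compact in the
metric or the weak topology, and the absence of a Gaussian component. For
other exponents, the convergence of the series in $\KK$ is a hypothesis
\cite[Th.~7.10, 7.15]{DMZ}. Later work treats random measures
\cite{DMZ11}, metric measure spaces \cite{EM17} and time-stable processes
\cite{KM}. Evans and Molchanov \cite{EM18} obtain the LePage form on
general commutative cones with separating characters, given that the
L\'evy measure is carried by the cone.

Characters cannot distinguish $x+y$ from $y+x$. They are therefore
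unsuitable for such operations as the concatenation of curves or the
superposition of opaque pictures. The non-commutative theory has been
developed for locally compact groups \cite{HS} and Lie groups \cite{AK},
where other tools are available.

In this paper we keep only the sub-invariant norm. Each term of
\eqref{eq:lepage} receives an independent uniform time $\tau_k\in(0,1)$,
and the terms are added in the order of their times. To centre the series
means to fill the gaps between these times with the increments of a path.
For commutative addition and a deterministic path, this amounts to adding
a constant. The results are as follows.
\begin{itemize}
\item For $\alpha<2$, every $\sas$ element is the almost sure limit of an
ordered LePage series with deterministic centring. For $\alpha<1$ the
centring can be omitted, and $\sas$ laws correspond bijectively to finite
measures on the unit sphere (Theorem~\ref{th:main}).
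\item For $\alpha=2$, the series converges in probability with a centring
independent of the Poisson process. The associated L\'evy process is a
function of its jumps and of independent Brownian motions
(Theorems~\ref{th:two} and~\ref{th:brown}).
\item For every $\alpha>2$, there is a $\sas$ law whose L\'evy process
cannot be driven by Poisson processes and Brownian motions
(Theorem~\ref{th:snake}).
\item On a commutative cone, every $\sas$ element, with any $\alpha$, is
the sum of a Gaussian series and an independent centred LePage series.
Both converge almost surely in $\KK$ (Theorem~\ref{th:comm}).
\end{itemize}

Section~\ref{sec:cones} introduces cones and ordered sums.
Section~\ref{sec:levy} constructs the L\'evy process of a stable law and
obtains the spectral measure from its jumps. Section~\ref{sec:lepage}
proves the representation for $\alpha<2$. It combines the Efron--Stein
inequality \cite{ES} with a forward and backward martingale decomposition,
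an idea due to Lyons and Zheng \cite{LZ}.

Section~\ref{sec:gauss} deals with the Gaussian component. At $\alpha=2$
the variance estimate diverges logarithmically, and we replace it by a
rescaling argument. The Brownian motions are extracted with the help of a
theorem of Tsirelson \cite{Ts14}. For continuous processes in commutative
Polish groups this step goes back to \cite[Th.~1.8]{Ts98}, and Gaussian
series in metric linear spaces were studied in \cite{BI}.
Section~\ref{sec:examples} contains examples. The counterexample for
$\alpha>2$ is modelled on the Brownian snake \cite{LG} and on Warren's
non-classical noise of a Poisson snake \cite{War}, see also \cite{Ts04}.

\section{Convex cones}\label{sec:cones}

\subsection{Sub-invariance}

\begin{definition}\label{def:cone}
A \emph{cone} is a complete separable metric space $(\KK,d)$ with a
continuous associative operation $+$, a neutral element $\e$, and a
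jointly continuous action $(a,x)\mapsto ax$ of the multiplicative group
$(0,\infty)$ by automorphisms. The \emph{norm} $\|x\|=d(x,\e)$ is required
to satisfy $\|ax\|=a\|x\|$ and to be \emph{sub-invariant}:
\begin{equation}\label{eq:si}
d(x+h+y,\,x+y)\le\|h\|,\qquad x,y,h\in\KK .
\end{equation}
The unit sphere is $\Sph=\{x:\|x\|=1\}$.
\end{definition}

The addition need not be commutative. If it is, Definition~\ref{def:cone}
describes the cones with a sub-invariant norm of \cite[Sec.~2.4]{DMZ}. By
\eqref{eq:si}, deleting several terms from a finite sum moves the sum by
at most the total norm of these terms. We call this the \emph{deletion
bound}. In particular, each of $\|x\|$, $\|y\|$, $\|x+y\|$ is at most the
sum of the other two.

If $\alpha<0$, letting $b\to\infty$ in \eqref{eq:stable} gives $\xi=\e$
a.s. From now on $\xi$ is a $\sas$ element of a cone $\KK$, and
$\alpha>0$.

\subsection{Paths and ordered sums}

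Since there is no subtraction, processes are described by their
increments, in the manner of the interval functions of \cite{DN}.

\begin{definition}
A \emph{path} $z$ assigns an element $z(I)\in\KK$ to every interval
$I\subset(0,1]$, single points included, so that $z(I\cup I')=z(I)+z(I')$
if $I'$ immediately follows $I$, and $z(I_k)\to z(\emptyset)=\e$ if
$I_k\downarrow\emptyset$. It has a \emph{jump} at $\tau$ if
$z\{\tau\}\ne\e$.
\end{definition}

If both endpoints of $I_k$ tend to $\tau$, the deletion bound gives
\begin{equation}\label{eq:shrink}
z(I_k)\to z\{\tau\}\ \text{ if all $I_k$ contain $\tau$},\qquad
z(I_k)\to\e\ \text{ if none does}.
\end{equation}
Thus only finitely many jumps have norm above a given $r>0$. Let
$\pi=\{(t_1,x_1),\dots,(t_k,x_k)\}$, where $t_1<\dots<t_k$ are not jump
times of $z$. The path $z\oplus\pi$ is obtained by inserting these jumps:
\[
(z\oplus\pi)(0,1]=z(0,t_1)+x_1+z(t_1,t_2)+\dots+x_k+z(t_k,1],
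\]
and likewise on subintervals. For the trivial path $z\equiv\e$ this is the
ordered sum of the $x_i$.

The letter $m$ always denotes a power of $2$. The intervals
$((i-1)/m,i/m]$ are the \emph{cells} of order $m$. Finite unions of cells
are called \emph{dyadic}, and $|A|$ is the length of $A$. A path is
determined by its values on dyadic intervals, and measurability refers to
these values.

\section{L\'evy process and spectral measure}\label{sec:levy}

\subsection{Regularity and tails}

\begin{lemma}\label{lem:path}
There is a random path $X$ with independent values on disjoint intervals
and $X(I)\deq|I|^{1/\alpha}\xi$. The largest number $\kappa$ of disjoint
dyadic intervals with $\|X(I)\|>1$ satisfies $\E\kappa^2<\infty$. For some
constant $C$,
\begin{equation}\label{eq:tail}
\P\{\|\xi\|>u\}\le Cu^{-\alpha},\qquad u>0.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:stable} and Kolmogorov's theorem, $X$ exists on dyadic
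intervals. Fix $\eps>0$ and a dyadic $\delta\in(0,1)$ with
$\P\{\delta^{1/\alpha}\|\xi\|>\eps\}\le1/3$. On a fine dyadic grid, put
$T_0=0$ and let $T_{j+1}$ be the first grid point $t>T_j$ with
$\|X(T_j,t]\|>2\eps$. If $T_1\le\delta$ and $\|X(T_1,\delta]\|\le\eps$,
then $\|X(0,\delta]\|>\eps$. As in Ottaviani's inequality, this gives
$\P\{T_1\le\delta\}\le1/2$. The same bound holds conditionally for each
subsequent gap. At most $1/\delta$ gaps in $(0,1]$ exceed $\delta$, so the
number of the $T_j$ is dominated by a negative binomial variable that does
not depend on the grid.

Every grid interval with $\|X(I)\|>4\eps$ contains some $T_j$. Refining
the grid, we see that the largest number of disjoint dyadic intervals with
this property has a finite second moment. In particular,
$\E\kappa^2<\infty$. Counting cells gives
$m\P\{\|\xi\|>m^{1/\alpha}\}\le\E\kappa$, whence \eqref{eq:tail}.

It also follows that, almost surely, for every monotone sequence of dyadic
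points the value of $X$ between its $k$th and $l$th terms tends to $\e$ as
$k,l\to\infty$. By \eqref{eq:si} and completeness, $X(s_k,t_k]$ converges
for all monotone dyadic sequences $s_k<t_k$. For dyadic $s$, the limit of
$X(s,t]$ as $t\downarrow s$ is a.s.\ $\e$, since this holds in
probability. These limits extend $X$ to a path with the required
distributions.
\end{proof}

We call $X$ the \emph{L\'evy process} of $\xi$. For $I=(s,t]$, the
rescaled restriction $X^I(\cdot)=|I|^{-1/\alpha}X(s+|I|\,\cdot)$ has the
same law as $X$.

\subsection{The Poisson process of jumps}

Let $\Pi=\{(\tau,X\{\tau\}):X\{\tau\}\neq\e\}$. Put $r_n=n^{-1/\alpha}$
and $r_0=\infty$. Let $\Pi_n$ consist of the jumps of norm greater than
$r_n$, and let $Y_n$ be the path $X$ with these jumps deleted. Thus
$X=Y_n\oplus\Pi_n$.

\begin{lemma}\label{lem:poisson}
$\Pi$ is a Poisson process with intensity $d\tau\,\Lambda(dx)$, where
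\[
\Lambda\{x:\|x\|>r,\ x/\|x\|\in\cdot\,\}=r^{-\alpha}\sigma(\cdot)
\]
for a finite measure $\sigma$ on $\Sph$. For every $n$, $Y_n$ is
independent of $\Pi_n$.
\end{lemma}

\begin{proof}
Each $\Pi_n$ is a finite marked point process with stationary independent
increments in time and no fixed times. Hence it is Poisson
\cite[Th.~12.10]{Kal}. Since $X^I\deq X$, we have
$\Lambda(a\,\cdot)=a^{-\alpha}\Lambda(\cdot)$, which gives the polar form.

Let $X_1,\dots,X_m$ be the values of $X$ on the cells of order $m$. Call
$X_i$ \emph{large} if $\|X_i\|>r_n$, and \emph{small} otherwise. Almost
surely no jump has norm exactly $r_n$. By \eqref{eq:shrink} and
compactness of $[0,1]$, the large values eventually belong exactly to the
cells containing the points of $\Pi_n$. Moreover,
$L_m=\{(i/m,X_i):X_i\text{ large}\}$ converges to $\Pi_n$.

Put $U_i=X_i$ if $X_i$ is small. Otherwise let $U_i$ be a new independent
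sample from the law of $X_1$ conditioned to be small. The $U_i$ are
i.i.d.\ and independent of $L_m$. For a dyadic interval $I$, compare
$Y_n(I)$ with the sum of the $U_i$ over the cells in $I$. Each becomes the
sum of the small $X_i$ after at most $2\card\Pi_n$ terms are deleted, and
these terms tend to $\e$ in probability. Hence the sum of the $U_i$ tends
to $Y_n(I)$ in probability, and independence passes to the limit.
\end{proof}

We call $\sigma$ the \emph{spectral measure} of $\xi$. If $\sigma\ne0$,
listing the jumps by decreasing norm gives
\begin{equation}\label{eq:points}
\Pi_n=\{(\tau_k,\,c\,\Gamma_k^{-1/\alpha}\eps_k):\ \Gamma_k<c^\alpha n\},
\qquad c=\sigma(\Sph)^{1/\alpha}.
\end{equation}
Here the $\tau_k$ are uniform, the $\eps_k$ have law
$\sigma/\sigma(\Sph)$, and all of them are independent of each other and
of $(\Gamma_k)$. If $\sigma=0$, the sets $\Pi_n$ are empty.

\section{LePage series representation}\label{sec:lepage}

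\subsection{Convergence of centred series}

Let $X'$ be an independent copy of $X$, and mark the objects derived from
it by primes. Its small jump part will provide the centring. Put
\[
Z_n=Y'_n\oplus\Pi_n .
\]
By Lemma~\ref{lem:poisson}, $(Z_n,\Pi_n)\deq(X,\Pi_n)$.

\begin{lemma}\label{lem:fb}
If a bounded measurable function $\Phi$ of a path satisfies
\begin{equation}\label{eq:energy}
\int_0^1\!\!\int_\KK\E\bigl[\Phi(X\oplus(\tau,x))-\Phi(X)\bigr]^2
\,\Lambda(dx)\,d\tau<\infty,
\end{equation}
then $\Phi(Z_n)$ converges almost surely.
\end{lemma}

\begin{proof}
Put $V_n=\Pi_n\setminus\Pi_{n-1}$ and $W_n=Y'_n\oplus\Pi_{n-1}$. Then
$W_n,V_n,V'_n$ are independent, $Z_n=W_n\oplus V_n$ and
$Z_{n-1}=W_n\oplus V'_n$. With $g_n(z)=\E\Phi(z\oplus V_n)$, write
$\Phi(Z_n)-\Phi(Z_{n-1})=\Delta_n-\Delta'_n$, where
\[
\Delta_n=\Phi(W_n\oplus V_n)-g_n(W_n),\qquad
\Delta'_n=\Phi(W_n\oplus V'_n)-g_n(W_n).
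\]
The $\Delta_n$ are martingale differences for the filtration generated by
$(X',\Pi_n)$. The variable $\Delta'_n$ is a function of $(X,Y'_{n-1})$ and
is centred given $(X,Y'_n)$. So the $\Delta'_n$ are reverse martingale
differences.

The Poincar\'e inequality \cite[Th.~18.7]{LP} bounds the variance of a
function of a Poisson process by the integral, against the intensity, of
the mean square effect of adding one point. Apply it to $V_n$ given $W_n$.
Since $Z_n\deq X$, it bounds $\E\Delta_n^2=\E(\Delta'_n)^2$ by the part of
\eqref{eq:energy} with $r_n<\|x\|\le r_{n-1}$. The variances are therefore
summable. Doob's inequality on finite ranges of indices shows that both
$\sum\Delta_n$ and $\sum\Delta'_n$ converge a.s.
\end{proof}

\begin{lemma}\label{lem:conv}
If $\alpha<2$, or if $\KK$ is commutative, then $Z_n(I)$ converges a.s.\
in $\KK$ for every dyadic interval $I$.
\end{lemma}

\begin{proof}
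Let $f:\KK\to[-1,1]$ be $1$-Lipschitz. We first show that $f(Z_n(I))$
converges a.s. If $\alpha<2$, then $\Phi(z)=f(z(I))$ satisfies
\eqref{eq:energy}, since the integrand is at most $\min(\|x\|^2,4)$.

If $\KK$ is commutative, fix $t\in(0,1]$ and put $g(y)=\E f(y+X(0,t])$.
For fixed $y$ and $n$, let
$\psi(x)=(g(y+x)-g(y))\mathbf{1}\{\|x\|>r_n\}$. Lemma~\ref{lem:poisson}
and the Mecke formula \cite[Th.~4.1]{LP} give
\[
\operatorname{cov}\Bigl(f(y+X(0,t]),\sum_{(\tau,x)\in\Pi,\ \tau\le t}
\psi(x)\Bigr)=t\int\psi^2\,d\Lambda .
\]
The right-hand side is also the variance of the sum, so it is at most $1$
by the Cauchy--Schwarz inequality. Thus
$\int(g(y+x)-g(y))^2\Lambda(dx)\le1/t$ for every $y$, and $g(Z_n(I))$
converges a.s.\ by Lemma~\ref{lem:fb}. By \eqref{eq:si}, $g\to f$
uniformly as $t\downarrow0$. Hence $f(Z_n(I))$ converges a.s.

All $Z_n(I)$ have the same tight law. By Fatou's lemma, the sequence a.s.\
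visits some compact set infinitely often, and so has a limit point. Taking
$f=\min(d(\cdot,y),1)$ for $y$ in a countable dense set shows that the
whole sequence converges to this point.
\end{proof}

\subsection{Representation for $\alpha<2$}

\begin{Th}\label{th:main}
Let $\xi$ be a $\sas$ element of a cone $\KK$, with L\'evy process $X$ and
with $\Pi_n$ given by \eqref{eq:points}.
\begin{itemize}
\item[(i)] If $\alpha\in(0,2)$, there are deterministic paths $y_n$, with
no jumps of norm greater than $r_n$, such that
\begin{equation}\label{eq:main}
X(I)=\lim_{n\to\infty}(y_n\oplus\Pi_n)(I)
\end{equation}
almost surely for every dyadic interval $I$. For $I=(0,1]$ the limit has
the law of $\xi$.
\item[(ii)] If $\alpha\in(0,1)$, one can take $y_n\equiv\e$. Thus
\eqref{eq:lepage} holds with the terms added in the order of the $\tau_k$.
The spectral measure defines a bijection between $\sas$ laws on $\KK$ and
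finite measures on $\Sph$.
\end{itemize}
\end{Th}

\begin{proof}
We use the notation from the proof of Lemma~\ref{lem:poisson}. By
\eqref{eq:tail}, $m\P\{\|X_1\|>u\}\le Cu^{-\alpha}$. Hence, for
$p>\alpha$,
\begin{equation}\label{eq:small}
\E\sum_{X_i\text{ small}}\|X_i\|^p\le\frac{Cp}{p-\alpha}\,r_n^{p-\alpha}.
\end{equation}

(i) Write $X(I)$ as the sum of the $X_i$ over the cells in $I$. Let $S_m$
be the same sum with every small $X_i$ replaced by $U'_i$. Given $L_m$,
the elements $X(I)$ and $S_m$ are i.i.d. Furthermore, $S_m\to Z_n(I)$ in
probability. Indeed, for large $m$ these two sums differ only in the cells
that contain points of $\Pi_n$ or $\Pi'_n$. There they differ by a bounded
number of terms tending to $\e$ in probability.

The Efron--Stein inequality bounds the variance of a function $F$ of
independent variables by $\sum_i\E(F-F_i)^2$, where $F_i$ is any function
not involving the $i$th variable. Let $f$ be bounded and $1$-Lipschitz.
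Given $L_m$, apply the inequality to $f(X(I))$ as a function of the small
$X_i$, and obtain $F_i$ by deleting $X_i$. By \eqref{eq:si} and
\eqref{eq:small}, letting $m\to\infty$ yields
\[
\E\bigl[f(X(I))-f(Z_n(I))\bigr]^2\le\frac{4C}{2-\alpha}\,r_n^{2-\alpha}.
\]
So the limit in Lemma~\ref{lem:conv} is $X(I)$. By Fubini's theorem, we
may take $y_n=Y'_n$ for almost any fixed realisation of $X'$.

(ii) Since $\sum\Gamma_k^{-1/\alpha}<\infty$ a.s., the ordered partial
sums converge by the deletion bound and completeness. Deleting all small
$X_i$ and using \eqref{eq:small} with $p=1$, we obtain from Fatou's lemma
\[
\E d\bigl(X(I),(\e\oplus\Pi_n)(I)\bigr)\le\frac{C}{1-\alpha}\,r_n^{1-\alpha}.
\]
This identifies the limit and shows that $\sigma$ determines the law of
$\xi$.

Conversely, take any finite $\sigma$ and define $X(I)$ as the ordered sum
of the points \eqref{eq:points}, over all $n$, with $\tau_k\in I$. This is
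a random path with exactly these jumps and with independent values on
disjoint intervals. The homogeneity of $\Lambda$ gives
$X(I)\deq|I|^{1/\alpha}X(0,1]$. Hence $X(0,1]$ is $\sas$ with spectral
measure $\sigma$.
\end{proof}

Part (ii) contains \cite[Th.~7.14]{DMZ}. For $\alpha\ge1$, the set of
measures $\sigma$ that occur depends on the geometry of $\KK$, as it does
in Banach spaces. We do not address this question.

\section{Gaussian component}\label{sec:gauss}

For a finite union $A$ of intervals, let $\sF_A$ be generated by the
$X(I)$ with $I\subset A$, and put $\sF=\sF_{(0,1]}$. All
$\sigma$-algebras are completed. We use the following condition.
\begin{description}
\item[(N)] For every $\Phi\in L^2(\sF)$, $\E(\Phi\,|\,\sF_{A^c})\to\Phi$
in $L^2$ as $|A|\to0$ over dyadic sets $A$.
\end{description}
The variables $\Phi$ with this property form a closed subspace, and the
bounded ones form an algebra. It therefore suffices to check \textbf{(N)}
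on bounded variables that generate $\sF$.

A \emph{test functional} is a bounded function of the values of $X$ on the
cells of some order that is $1$-Lipschitz in each argument. Test
functionals span a dense subspace of $L^2(\sF)$.

\subsection{The critical exponent $\alpha=2$}

\begin{lemma}\label{lem:bounded}
Suppose that, given a $\sigma$-algebra $\sH_m$, the real random variables
$v_{m1},\dots,v_{mm}$ are independent and the variable $v_m$ is centred.
Let $\sup_m\E v_m^2<\infty$, let $v_m-\sum_jv_{mj}\to0$ in probability,
and let $\sum_j\P\{|v_{mj}|>\eps\}\to0$ for all $\eps>0$. If
$\P\{|v_m|>R_m\}\to0$ for a tight sequence of $\sH_m$-measurable variables
$R_m$, then $v_m\to0$ in probability.
\end{lemma}

\begin{proof}
Suppose that $\P\{|v_m|>\eps\}>\eps$ along a subsequence. By Markov's
inequality, we can select one value of the conditioning for each $m$ in it
with the following properties. The conditional probability of
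$|v_m|>\eps$ exceeds $\eps/2$. Both $R_m$ and $\E(v_m^2|\sH_m)$ stay
bounded. The three assumed convergences hold for the selected conditional
laws.

A weak limit point of these laws of $v_m$ is centred, has bounded support
and is not concentrated at $0$. It is infinitely divisible by Khinchin's
theorem on null arrays. This is impossible, since an infinitely divisible
law with bounded support is degenerate.
\end{proof}

Let $\sT_I$ be the intersection over $n$ of the $\sigma$-algebras
generated by the restriction of $Y_n$ to $I$. Let $\sS_I$ be generated by
$\sT_I$ and the jumps in $I$. We omit the subscript for $I=(0,1]$. By
Lemma~\ref{lem:poisson}, $\sT$ is independent of $\Pi$. Decreasing
intersections commute with joins of independent $\sigma$-algebras, so
$\sT_{I\cup I'}=\sT_I\vee\sT_{I'}$ for adjacent intervals, and likewise
for $\sS$. Both constructions commute with the rescaling $X\mapsto X^I$.

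\begin{Th}\label{th:two}
If $\alpha=2$, then $\sF=\sS$ and Condition \textbf{\upshape(N)} holds.
Moreover, \eqref{eq:main} holds in probability for a sequence of random
paths $(y_n)$ independent of $\Pi$.
\end{Th}

\begin{proof}
Fix a test functional $\Phi$. For a cell $I$, let $E_I$ be the conditional
expectation given $\sS_I\vee\sF_{I^c}$, and let $\nabla_I=1-E_I$. Put
$a_m=\sum_I\E(\nabla_I\Phi)^2$, summing over the cells of order $m$. We
have to show that $a_1=0$.

\emph{Step 1: domination.} The times of $\Pi_1$ cut $(0,1]$ into gaps. Let
$D(X)$ be the total norm of the values of $X$ on these gaps. A dyadic
subinterval of a gap splits into cells with norms at most $2$. Merge
consecutive cells until the norm first exceeds $1$, and repeat. This
produces pieces with norms in $(1,3]$ and a remainder of norm at most $1$.
As $\card\Pi_1\le\kappa$, we obtain $D\le4\kappa+1$ and $\E D^2<\infty$.

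Let $I$ be a cell of sufficiently high order. Delete from $X(I)$
everything except the jumps of norm greater than $|I|^{1/2}$. This turns
$\Phi$ into a variable $\Phi^I$, measurable with respect to $\Pi$ and
$\sF_{I^c}$. With $\tilde D=D+\E(D|\sS)$, we have
\begin{equation}\label{eq:dom}
|\Phi-\Phi^I|\le|I|^{1/2}D(X^I),\qquad
|\nabla_I\Phi|\le|I|^{1/2}\tilde D(X^I).
\end{equation}
In particular, the sequence $a_m$ is bounded.

\emph{Step 2: approximate additivity.} Split $I$ into cells
$I_1,\dots,I_k$. The projections $E_{I_j}$ commute, and their product is
$E_I$. The variables
$\Phi_S=\prod_{j\in S}\nabla_{I_j}\prod_{j\notin S}E_{I_j}\Phi$,
$S\subset\{1,\dots,k\}$, are orthogonal. We have
$\nabla_I\Phi=\sum_{S\ne\emptyset}\Phi_S$ and
$\sum_j\E(\nabla_{I_j}\Phi)^2=\sum_S(\card S)\E\Phi_S^2$. Therefore
\begin{equation}\label{eq:hoeff}
\E\Bigl(\nabla_I\Phi-\sum_j\Phi_{\{j\}}\Bigr)^2
\le\sum_j\E(\nabla_{I_j}\Phi)^2-\E(\nabla_I\Phi)^2 .
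\end{equation}
Hence $a_m$ increases to a finite limit.

Now choose $I$ uniformly among the cells of order $m$, take $k=m$, and put
$u_m=m^{1/2}\nabla_I\Phi$ and $u_{mj}=m^{1/2}\Phi_{\{j\}}$. Then
\[
\E u_m^2=a_m,\qquad \E\Bigl(u_m-\sum_ju_{mj}\Bigr)^2\le a_{m^2}-a_m\to0 .
\]
The bound \eqref{eq:dom} for $I_j$ is preserved by $E_{I_l}$, $l\ne j$.
Thus
$\sum_j\P\{|u_{mj}|>\eps\}\le m\P\{\tilde D>\eps m^{1/2}\}\to0$.

We regard these variables as functions of the rescaled path $X^I$ and of
the independent element $o$ that consists of $I$ and the path outside $I$.
In Steps 3 and 4 the rescaled path is denoted simply by $X$, and
$\Pi_n,Y_n,\sS,\sT$ refer to it. Write $m^{1/2}\Phi=\Psi_m(X,o)$. Then
\[
u_m(X,o)=\Psi_m-\E(\Psi_m\,|\,\sS,o),\qquad |u_m(X,o)|\le\tilde D(X).
\]
The variable $u_{mj}$ is determined by $o$, $\sS$ and the restriction of
$X$ to the $j$th cell of order $m$. These restrictions are independent
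given $\sS$.

\emph{Step 3: resampling the large jumps.} Fix $n$. Let
$\hat X=Y_n\oplus\Pi'_n$, where $\Pi'_n$ is an independent copy of
$\Pi_n$. Then $\hat X\deq X$, and $\hat X$ is independent of $\Pi_n$. Let
$\sH$ be generated by $\sS$, $\Pi'_n$ and $o$. The paths $X$ and $\hat X$
have the same $\sT$, so the definition of $\sH$ is symmetric in them.
Consequently $v_m=u_m(X,o)-u_m(\hat X,o)$ equals
$\Psi_m(X,o)-\Psi_m(\hat X,o)$ minus its conditional mean given $\sH$.

By the deletion bound and the homogeneity of the norm, $|v_m|\le2R$, where
$R$ is the total norm of the points of $\Pi_n$ and $\Pi'_n$. The variable
$R$ is $\sH$-measurable and does not depend on $m$. The differences
$u_{mj}(X,o)-u_{mj}(\hat X,o)$ are independent given $\sH$. By Step 2 and
Lemma~\ref{lem:bounded}, $v_m\to0$ in probability.

\emph{Step 4: an $\sS$-measurable bound.} Let $D_n$ be the left endpoint
of the support of the conditional law of $\tilde D(X)$ given $Y_n$. The
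$D_n$ decrease to a $\sT$-measurable limit $D_\infty$. The variable
$q_n=\P\{\tilde D(\hat X)<D_n+1\,|\,X\}$ is a.s.\ positive and does not
depend on $m$. Since $|u_m(\hat X,o)|\le\tilde D(\hat X)$,
\[
\E\bigl[q_n\mathbf{1}\{|u_m(X,o)|>D_n+2\}\bigr]\le\P\{|v_m|>1\}\to0,
\qquad m\to\infty .
\]
Thus $\P\{|u_m|>D_n+2\}\to0$ for every $n$, and so
$\P\{|u_m|>D_\infty+3\}\to0$. Apply Lemma~\ref{lem:bounded} again, now to
$u_m$ given $\sS$ and $o$. It shows that $u_m\to0$ in probability. As
$|u_m|\le\tilde D$, we get $a_1\le a_m=\E u_m^2\to0$. This proves that
$\sF=\sS$.

\emph{Step 5: the remaining assertions.} The indicators of the events
$\{\card(\Pi_n\cap A')=k\}$, for Borel $A'$, clearly satisfy \textbf{(N)}.
The variables $\bar\Phi=\E(\Phi|\sT)$, for test functionals $\Phi$,
generate $\sT$. Since $\sT_I$ is independent of $(\Pi,\sF_{I^c})$, the
variable $\E(\Phi^I|\sT)$ is $\sF_{I^c}$-measurable. Split a dyadic set
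$A$ into cells of high order. By \eqref{eq:dom} and the Efron--Stein
inequality,
\[
\E\bigl(\bar\Phi-\E(\bar\Phi|\sF_{A^c})\bigr)^2\le|A|\,\E D^2 .
\]
Hence \textbf{(N)} holds.

Finally, write $X=\Psi(\Pi,T)$, where the random element $T$ generates
$\sT$. Let $\Pi'$ be an independent copy of $\Pi$, and let $y_n$ be the
path $\Psi(\Pi',T)$ with the jumps $\Pi'_n$ deleted. The path
$y_n\oplus\Pi_n$ is a copy of $X$ with the same value of $T$. It therefore
equals $\Psi(\Pi_n\cup(\Pi'\setminus\Pi'_n),T)$. Approximating $X(I)$ in
probability by functions of $(\Pi_k,T)$ shows that
$(y_n\oplus\Pi_n)(I)\to X(I)$ in probability.
\end{proof}

\subsection{Brownian motions}

The \emph{first chaos} $H$ consists of all $W\in L^2(\sF)$ such that
$W=\E(W|\sF_A)+\E(W|\sF_{A^c})$ for every dyadic $A$. The $\sF_A$, for
dyadic $A$, form a noise-type Boolean algebra in the sense of \cite{Ts14}.
Tsirelson's theorem \cite[Th.~1.5]{Ts14} states that $H$ generates $\sF$
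if and only if
\begin{equation}\label{eq:ts}
\Bigl(\bigvee_n\sF_{A_n}\Bigr)\vee\Bigl(\bigcap_n\sF_{A_n^c}\Bigr)=\sF
\end{equation}
for every increasing sequence of dyadic sets $A_n$. For a real process
$B$, we write $B(I)$ for its increment over $I$.

\begin{Th}\label{th:brown}
Let $\alpha\le2$, or let $\KK$ be commutative. Then $\sF$ is generated by
$\Pi$ and an at most countable, possibly empty, family $B=(B_j)$ of
independent standard Brownian motions that is independent of $\Pi$. The
increment $B(I)$ is a function of the restriction of $X$ to $I$, and this
function commutes with time shifts.
\end{Th}

\begin{proof}
For $\alpha<2$, Theorem~\ref{th:main} allows the empty family. In the
other cases \textbf{(N)} holds. For $\alpha=2$ this is
Theorem~\ref{th:two}. If $\KK$ is commutative, the part of $X(I)$ coming
from $A$ can be collected into one term, distributed as
$|I\cap A|^{1/\alpha}\xi$. Deleting it proves \textbf{(N)} for test
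functionals.

Apply \textbf{(N)} to $A=A_l\setminus A_n$. As $l\to\infty$, the
$\sigma$-algebras $\sF_{A^c}=\sF_{A_n}\vee\sF_{A_l^c}$ decrease to
$\sF_{A_n}\vee\bigcap_l\sF_{A_l^c}$, by independence. Letting
$n\to\infty$ gives \eqref{eq:ts}. So $H$ generates $\sF$.

For $W\in H$, the variables $W(I)=\E(W|\sF_I)$ are the independent
increments of a centred process. It is $L^2$-continuous by \textbf{(N)},
and we take its c\`adl\`ag version. Let
\[
P_m\Phi=\sum_I\bigl(\E(\Phi|\sF_I)-\E\Phi\bigr),
\]
summing over the cells of order $m$. The projections $P_m$ decrease to the
projection $P$ onto $H$. Take a test functional $\Phi$, and put $W=P\Phi$
and $g(\tau,x)=\E\Phi(X\oplus(\tau,x))-\E\Phi$. By the deletion bound,
$\E(\Phi|\sF_I)-\E\Phi-g(\tau,X(I))$ tends to $0$ as $m\to\infty$,
uniformly in $I$ and $\tau\in I$. Also
\[
\sum_I\E\bigl(W(I)-\E(\Phi|\sF_I)+\E\Phi\bigr)^2=\E(P\Phi-P_m\Phi)^2\to0 .
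\]
By \eqref{eq:shrink}, almost surely the jump of $W$ at every $\tau$ equals
$g(\tau,X\{\tau\})$.

Let $H_c$ be the closed subspace of elements of $H$ with continuous
processes. By the L\'evy--It\^o decomposition \cite[Ch.~15]{Kal}, $P\Phi$
is the sum of a function of $\Pi$ and an element of $H_c$. Apply the same
decomposition to finitely many elements of $H_c$ together with finitely
many counting processes of $\Pi$. It shows that $H_c$ is a Gaussian space
independent of $\Pi$. Together, $\Pi$ and $H_c$ generate $\sF$.

Cyclic shifts of $(0,1]$ preserve the law of $X$. They define a unitary
action of the circle on $L^2(\sF)$ that preserves $H_c$. The action is
strongly continuous, as is seen on test functionals. So the
complexification of $H_c$ is spanned by eigenvectors. If $W$ is an
eigenvector, then $W^*=\int_0^1e^{2\pi ikt}\,dW(t)$ is invariant for a
suitable integer $k$, and $W=\int_0^1e^{-2\pi ikt}\,dW^*(t)$. Let the
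$B_j$ be the processes of an orthonormal basis of the real invariant
elements. They commute with shifts, so their increments are jointly
stationary. Hence they are independent standard Brownian motions, and they
generate the same $\sigma$-algebra as $H_c$.
\end{proof}

\subsection{Commutative cones}

Since the addition is not invertible, it is not evident that a Gaussian
summand can be split off, see the end of \cite[Sec.~7]{DMZ}. We show that
on a commutative cone this is always possible.

Let $\UU$ be the group of invertible elements of a commutative cone $\KK$.
For $u\in\UU$ we have $\|{-u}\|=\|u\|$. Thus $\|u-v\|$ is an invariant
metric on $\UU$, which dominates $d$ and induces the same topology. It is
complete: if $(u_n)$ is Cauchy, then $u_n$ and $-u_n$ converge in $\KK$ to
mutually inverse elements.

\begin{Th}\label{th:comm}
Let $\KK$ be commutative and let $\alpha>0$ be arbitrary. Then $X=G+J$,
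where $G$ and $J$ are independent L\'evy processes of $\sas$ elements.
There are continuous homomorphisms $\phi_j:\R\to\UU$ and deterministic
$x_n\in\KK$ such that, almost surely,
\[
G(0,1]=\sum_j\phi_j(B_j(1)),\qquad
J(0,1]=\lim_{n\to\infty}\Bigl(x_n+\sum_{\Gamma_k<c^\alpha n}
c\,\Gamma_k^{-1/\alpha}\eps_k\Bigr).
\]
One can take $G\equiv\e$ if $\alpha<2$ or $\UU=\{\e\}$.
\end{Th}

\begin{proof}
\emph{Step 1: elimination of time.} Let $\nu(I)$ be the counting measure
of the values of the jumps in $I$. By Theorem~\ref{th:brown} and
independence, $X(I)$ is a function of the increments of $\Pi$ and $B$
within $I$. By commutativity, this function is invariant under
permutations of the parts of any equal subdivision of $I$.

Expand a bounded function of $X(I)$ in multiple Wiener--Poisson integrals
\cite{Ito}. Its kernels inherit this invariance. Their time averages over
all off-diagonal boxes of a subdivision therefore agree, and so the
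kernels do not depend on the time variables. Hence
$X(I)=F_{|I|}(\nu(I),B(I))$ a.s.\ for measurable maps $F_t$.

\emph{Step 2: the homomorphisms.} Let $(\nu,B)$ and $(\nu',B')$ now denote
the increments over adjacent intervals of lengths $s$ and $t$. Then
$F_{s+t}(\nu+\nu',B+B')=F_s(\nu,B)+F_t(\nu',B')$ a.s. A shift of $B$ or
$B'$ by a finitely supported vector $h$ preserves null sets. Therefore
\begin{equation}\label{eq:shift}
F_s(\nu,B+h)+F_t(\nu',B')=F_s(\nu,B)+F_t(\nu',B'+h)\quad\text{a.s.}
\end{equation}
The distance between the independent elements $F_s(\nu,B+h)$ and
$F_t(\nu',B'+h)$ is thus at most $\|F_s(\nu,B)\|+\|F_t(\nu',B')\|$. This
tends to $0$ in probability as $s,t\downarrow0$. By completeness, their
laws converge to a point mass at some $\phi(h)\in\KK$, and $\phi$ is
measurable. Letting $t\downarrow0$ in \eqref{eq:shift} gives
\begin{equation}\label{eq:cm}
F_s(\nu,B+h)=F_s(\nu,B)+\phi(h)\quad\text{a.s.}
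\end{equation}
Applying this twice and letting $s\downarrow0$, we get
$\phi(h+h')=\phi(h)+\phi(h')$. As $\phi(0)=\e$, the map $\phi$ takes
values in $\UU$. Its restriction $\phi_j$ to the $j$th axis is a
measurable homomorphism between Polish groups, and so is continuous.

\emph{Step 3: the Gaussian series.} Let $Q$ be the projection onto the
coordinates $k<j\le l$. By \eqref{eq:cm} and Fubini's theorem,
\begin{equation}\label{eq:peel}
F_t(\nu,B)-\phi(QB)\ \text{ is a.s.\ a function of }\ (\nu,B-QB)
\end{equation}
for the increments $(\nu,B)$ over any interval of length $t$. Fix
$s\in(0,1]$ and an integer $p\ge1$, and put $t=s/(4p^2)$. Take independent
copies $(\nu^i,B^i)$, $0\le i\le p$, of these increments, and let
\[
S^\pm=\sum_{i=1}^pF_t(\nu^i,\,B^i-QB^i\pm QB^0).
\]
In each summand, only coordinates beyond the $k$th have been resampled.
So the summand tends to $F_t(\nu^i,B^i)$ in probability as
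$k,l\to\infty$. By continuity of the addition, both $S^+$ and $S^-$ tend
in probability to an element distributed as $(pt)^{1/\alpha}\xi$.

By \eqref{eq:peel}, $S^+=S^-+\phi(2pQB^0)$. Hence
$\|\phi(2pQB^0)\|\le\|S^+\|+\|S^-\|$. The vector $2pB^0$ is distributed as
$B(s)$, while $pt=s/(4p)$ is arbitrarily small. Thus $\phi(QB(s))\to\e$ in
probability as $k,l\to\infty$. The series $G(I)=\sum_j\phi_j(B_j(I))$
therefore converges in $\UU$ in probability. It converges a.s.\ by
Ottaviani's inequality.

Put $J(I)=X(I)-G(I)$. By \eqref{eq:peel}, for every $l$ this is a function
of $\nu(I)$ and the $B_j(I)$ with $j>l$. By the zero--one law, it is a
function of $\nu(I)$ alone. In particular, $J$ is independent of $G$.

\emph{Step 4: uniqueness and stability.} Let $X=\tilde G+\tilde J$ be
another decomposition of this form. That is, $\tilde J$ is a function of
$\Pi$, and $\tilde G$ is a series of homomorphisms of Brownian motions
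$\tilde B_j$ with the properties in Theorem~\ref{th:brown}. The increments
of $B$ and $\tilde B$ lie in $H_c$. So $G^*=G-\tilde G$ is independent of
$\Pi$ and has symmetric stationary independent increments.

For $x\in\KK$, let $\UU_x=\{u\in\UU:x+u=x\}$. This is a group whose
elements have norm at most $2\|x\|$. It does not change if an invertible
element is added to $x$. The element $J(0,t]+G^*(0,t]$ is a function of
$\Pi$. So, for almost every value $x$ of $J(0,t]$, the difference of two
independent copies of $G^*(0,t]$ lies in $\UU_x$. The same then holds for
almost every value $x$ of $X(0,t]$. Adding $n$ such differences gives
$G^*(0,2nt]\in\UU_x$ a.s. Take $t=s/(2n)$ and let $n\to\infty$. We can
choose $x$ tending to $\e$, whence $G^*(0,s]=\e$ a.s.

For an interval $I=(s,t]$, the identity $X^I=G^I+J^I$ is a decomposition
of this form of a copy of $X$. By uniqueness, $G^I\deq G$ and
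$J^I\deq J$. Thus $G(0,1]$ and $J(0,1]$ are $\sas$, and both processes
have path versions by Lemma~\ref{lem:path}.

\emph{Step 5: the LePage series.} The path $G$ is independent of
$(\Pi,J)$ and has no fixed jump times. So its jump times avoid those of
$J$ and of $X$. As $X=G+J$, it follows that $G$ has no jumps and that the
jumps of $J$ are $\Pi$.

Apply Lemma~\ref{lem:conv} to $J$, and let $Z$ be the a.s.\ limit for
$I=(0,1]$. Since $(Z_n,\Pi_n)\deq(J,\Pi_n)$ for all $n$, we have
$(Z,\Pi)\deq(J(0,1],\Pi)$. But $J(0,1]$ is a function of $\Pi$, so
$Z=J(0,1]$ a.s. Fixing a realisation of the independent copy of $J$ gives
the constants $x_n$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Commutative cones}

\begin{example}[Compact sets and probability measures]
The nonempty compact subsets of $\R^d$, with Minkowski addition and the
Hausdorff metric, have no separating family of characters. The integrable
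laws on $\R$, with convolution and the Kantorovich metric, have a
non-compact unit sphere. Both cones are discussed in \cite[Sec.~8]{DMZ}
and lie outside the representation theorem proved there.
Theorem~\ref{th:comm} applies to both, for all $\alpha$. The Gaussian
summand is a singleton in the first case and a point mass in the second.
\end{example}

\begin{example}[Real line with a power scaling]
Let $q\ge1$. Equip $(\R,+)$ with the scaling $(a,x)\mapsto a^qx$ and the
metric $|x-y|^{1/q}$. The constant $1$ is $\sas$ with $\alpha=q$, and a
standard normal variable is $\sas$ with $\alpha=2q$. Neither L\'evy
process has jumps. Hence Theorem~\ref{th:main}(ii) fails for every
$\alpha\ge1$, and Theorem~\ref{th:main}(i) fails for every $\alpha\ge2$.
\end{example}

\subsection{Non-commutative cones}

\begin{example}[Curves with concatenation]
Take the continuous curves starting at the origin of a separable Banach
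space, with the Fr\'echet distance, and identify curves at distance zero.
Let the addition be concatenation and the scaling be dilation. Inserting a
curve $h$ adds a detour of size at most $\|h\|=\sup_t|h(t)|$ and
translates the rest of the curve by at most the same amount. So
\eqref{eq:si} holds. By Theorem~\ref{th:main}, every $\sas$ random curve
with $\alpha<1$ is a concatenation, in random order, of i.i.d.\ curves
dilated by $c\,\Gamma_k^{-1/\alpha}$.
\end{example}

\begin{example}[Dead leaves]
Take measurable colourings $x:\R^d\to\{0,1,\dots,k\}$ that vanish outside
a set of finite volume, modulo null sets. Let $x+y$ equal $x$ where
$x\ne0$, and $y$ elsewhere. The distance is the volume of $\{x\ne y\}$,
and $(ax)(u)=x(a^{-1/d}u)$. This is a non-commutative idempotent cone
without local compactness, to which Theorems~\ref{th:main},
\ref{th:two} and~\ref{th:brown} apply.
\end{example}

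Non-abelian Carnot groups do not satisfy \eqref{eq:si}. Thus our results
complement those for Lie groups rather than contain them.

\subsection{A cone where the representation fails}

Say that $X$ is \emph{driven} by independent Brownian motions and a
time-homogeneous marked Poisson process if each $X(I)$ is a function of
their increments within $I$. In this case the expansion in multiple
integrals shows that \textbf{(N)} holds.

\begin{Th}\label{th:snake}
For every $\alpha>2$ there are a cone and a $\sas$ law on it that violates
\textbf{\upshape(N)}. Its L\'evy process cannot be driven by Brownian
motions and a Poisson process.
\end{Th}

\begin{proof}
Choose $\beta\in(1,2)$ such that $\gamma=\beta/\alpha<1/2$.

\emph{Step 1: the cone.} A \emph{word} of length $b\ge0$ is a function
$w:[0,b]\to\R$ with $w(0)=0$ that lies in the closure of the smooth
functions under the $\gamma$-H\"older seminorm $[\,\cdot\,]$. Words are
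concatenated by joining their increments. A pair $(a,w)$ with $a\ge0$ is
an instruction for a stack: erase length $a$ from the top, then append
$w$. Composition of instructions is the associative operation
\[
(a,w)+(a',w')=
\begin{cases}
(a,\ w|_{[0,b-a']}\text{ followed by }w'),& a'\le b,\\
(a+a'-b,\ w'),& a'>b.
\end{cases}
\]
Define the scaling by $s(a,w)=(\lambda a,\lambda^{1/2}w(\cdot/\lambda))$,
where $\lambda=s^{1/\gamma}$. Allow two kinds of moves, in either
direction.
\begin{itemize}
\item[(D)] Pass from $x+y$ to $x+(\delta,\emptyset)+y$, at cost
$\delta^\gamma$. Explicitly, remove a segment of length $\delta$ from the
word, or remove an initial segment of length $\delta'<\delta$ and increase
$a$ by $\delta-\delta'$.
\item[(P)] Replace $w$ by a word $w'$ of the same length, at cost
$[w-w']$.
\end{itemize}
Let $d$ be the infimum of the total costs of finite chains of moves. Left
and right translations take moves to moves of no greater cost. Hence they
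do not increase $d$, and \eqref{eq:si} follows.

The moves (P) can be dropped from a chain ending at $\e=(0,\emptyset)$, by
performing its moves (D) at the same positions. Therefore
$\|sx\|=s\|x\|$. The map $x\mapsto sx$ is Lipschitz with constant
$\max(s,\lambda^{1/2-\gamma})$. Furthermore,
\begin{equation}\label{eq:upper}
d((a,w),(a',w'))\le|a-a'|^\gamma+|b-b'|^\gamma+[w-w'],
\end{equation}
where the seminorm is taken on the common domain. This gives separability
and continuity of the scaling. Identifying points at distance zero and
completing, we obtain a cone $\KK$.

\emph{Step 2: the metric detects the word.} We claim that if $w,w'$ have
length $b$ and $d((a,w),(a,w'))<\eps$, then
\begin{equation}\label{eq:lower}
|w(b)-w'(b)|\le\eps\,([w]+[w']+b^\gamma+2\eps).
\end{equation}
Take a chain of cost less than $\eps$. Call a point of a word in the chain
\emph{transient} if it was inserted earlier or is removed later. The
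points of this word removed by one later move lie in a single component of
the transient set, since everything between them has been removed by then.
The same holds for one earlier insertion. As $l\mapsto l^\gamma$ is
subadditive, the lengths $l$ of the components satisfy
$\sum l^\gamma\le\eps$. Every word in the chain has length at most
$(b^\gamma+\eps)^{1/\gamma}$.

Consider the total increment of the word over its non-transient part. A
move (D) does not change it. A move (P) changes it by at most
$b^\gamma+2\eps$ times the cost of the move. At the two ends of the chain
it differs from $w(b)$ and $w'(b)$ by at most $\eps[w]$ and $\eps[w']$.
This proves \eqref{eq:lower}.

\emph{Step 3: the stable law.} Let $\zeta$ be the $\beta$-stable L\'evy
process without positive jumps for which
$\E e^{\theta\zeta(t)}=e^{t\theta^\beta}$, $\theta\ge0$. To an interval
$(s,t]$ assign $(a,w)$, where
\[
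a=\zeta(s)-\inf_{[s,t]}\zeta,\qquad b=\zeta(t)-\inf_{[s,t]}\zeta,
\]
and $w$ is an independent Brownian motion on $[0,b]$. The sum of the
elements of two adjacent intervals, built with independent Brownian
motions, has the law assigned to their union. Multiplying time by $t$
multiplies lengths by $t^{1/\beta}$, which is scaling by
$t^{\gamma/\beta}=t^{1/\alpha}$. So the element $\xi$ assigned to $(0,1]$
is $\sas$.

By \eqref{eq:lower}, $\xi$ is not a function of $(a,b)$. Choose a bounded
continuous $f$ on $\KK$ with
$v=\E\operatorname{var}(f(\xi)\,|\,a,b)>0$.

\emph{Step 4: resampling.} Fix $p=2^{-k}$, $k\ge1$. Let $A$ consist of the
last fraction $p$ of every cell of order $m$, so that $|A|=p$. Let $K_i$
be the remaining part of the $i$th cell, and $s_i$ its left endpoint.
Build $\xi=(a,w)$ as the sum of the elements of these $2m$ intervals.
Build $\xi'=(a',w')$ in the same way after resampling $\zeta$ and the
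words on $A$. Denote the resampled process by $\zeta'$.

Let $\ell$ be the total length of those parts of the common words that
survive in both $w$ and $w'$. We show that $\ell\to0$ in probability as
$m\to\infty$. Let $\ell_i$ be the length that is contributed by $K_i$ and
survives in $w$. It is a function of $\zeta$. We have
$\sum_i\ell_i\le b$ and, for $\eta\in(0,1)$,
\begin{equation}\label{eq:late}
\sum_{s_i>1-\eta}\ell_i\le\zeta(1)-\inf_{[1-\eta,1]}\zeta .
\end{equation}

Put $\psi(u)=(u\log(e/u))^{1/\beta}$, which increases on $(0,1]$.
Chernoff's bound gives
$\P\{\zeta(1)>x\}\le\exp(-c_1x^{\beta/(\beta-1)})$. Since $\beta<2$, the
Borel--Cantelli lemma shows that, for all large $j$, no increment of
$\zeta$ over a cell of order $2^j$ exceeds $(j2^{-j})^{1/\beta}$. By
dyadic chaining and $\zeta'\deq\zeta$, the event
\[
\Omega_R=\{\zeta'(t)-\zeta'(s)\le R\,\psi(t-s)\ \text{ for all }
0\le s<t\le1\}
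\]
has probability tending to $1$ as $R\to\infty$, uniformly in $m$.

On $\Omega_R$, a jump of $\zeta'$ below $-R\,\psi(t-s_i)$ at a time
$t\in A$, $t>s_i$, takes $\zeta'$ below its infimum over $K_i$. It
therefore erases the whole contribution of $K_i$ to $w'$. The jumps of
$\zeta'$ on $A$ are independent of $\zeta$, and those below $-x$ occur at
rate $c_2x^{-\beta}$. For $s_i\le1-\eta$, the probability that there is no
such jump is at most
\[
\exp\Bigl\{-c_2R^{-\beta}p\int_{1/m}^{\eta}\frac{du}{u\log(e/u)}\Bigr\},
\]
which tends to $0$ as $m\to\infty$. Conditioning on $\zeta$, we see that
the contribution of these indices to $\ell$ on $\Omega_R$ tends to $0$ in
probability. Letting $R\to\infty$, and $\eta\downarrow0$ in
\eqref{eq:late}, gives $\ell\to0$.

Extend $w$ and $w'$ to $[0,\infty)$ by independent Brownian motions. Given
$(\zeta,\zeta')$, they are jointly Gaussian Brownian motions whose
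cross-covariances lie in $[0,\ell]$. The laws of $(a,b,a',b',w,w')$ are
tight for the local H\"older topology on words. In any limit law, $w$ and
$w'$ are independent Brownian motions, independent of $(a,b,a',b')$. By
\eqref{eq:upper}, $\xi$ and $\xi'$ are continuous functions of this
vector. Hence $\liminf_m\E(f(\xi)-f(\xi'))^2\ge v$.

For $\Phi=f(X(0,1])$, this expectation equals
$2\E(\Phi-\E(\Phi|\sF_{A^c}))^2$. Since $v$ does not depend on $p=|A|$,
Condition \textbf{(N)} fails.
\end{proof}

\end{document}
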